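\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\title[Star normal quotient graphs of TW type]{An elementary construction of star normal quotient graphs of twisted wreath type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaja and Morgan proved that for each prime power $q\geqslant 4$ there is a locally $2$-arc transitive graph of valency $q^2$ whose full automorphism group has two vertex orbits, is quasiprimitive of twisted wreath type on one of them, and has a normal subgroup giving a star as quotient. We give a short proof based on a different family of graphs, whose automorphisms are controlled by the closed walks of length twelve. The proof uses neither the classification of finite simple groups nor any theory of overgroups of quasiprimitive groups. It yields locally $3$-arc transitive examples of every prime power valency at least seven.
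\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite, simple and connected. A walk $(v_0,\ldots,v_s)$ in a graph $\Gamma$ is an \emph{$s$-arc} if $v_{t-1}\neq v_{t+1}$ whenever $0<t<s$. Given $G\leqslant\aut(\Gamma)$, one calls $\Gamma$ \emph{locally $(G,s)$-arc transitive} if $s$-arcs exist and any two with the same initial vertex lie in the same $G$-orbit. The group is dropped from the notation when $G=\aut(\Gamma)$. This is a restrictive condition. When all valencies are at least three it forces $s\leqslant 9$, by van Bon and Stellmacher~\cite{vBS}, and $s\leqslant 7$ if $G$ is also vertex-transitive, by Weiss~\cite{Weiss}.

For $s\geqslant2$ and $G$ intransitive on vertices, Giudici, Li and Praeger~\cite{GLP} used normal quotients to reduce the study of these graphs to the case where $G$ is quasiprimitive on at least one of its two vertex orbits. If it is quasiprimitive on only one, then five of the types in Praeger's O'Nan--Scott Theorem~\cite{P93} can occur. One of these is the twisted wreath (TW) type, for which \cite{GLP} contains a single example.

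Kaja and Morgan~\cite[Theorem 1.1]{KM} gave an example of valency $q^2$ for each prime power $q\geqslant4$, with $G$ the \emph{full} automorphism group. Controlling this group is the main difficulty. They do so with theorems on overgroups of primitive and quasiprimitive groups \cite{BP,P90,P03}, which depend on the classification of finite simple groups, and with structure theorems for locally $2$-arc transitive graphs from \cite{GLP,GLPstar,GLPtwo,GS}. We know of no other proof of their result.

In this paper we choose graphs for which the automorphisms can be handled directly. The theorem of Kaja and Morgan is the case $k=q^2$ of the following.

\begin{theorem}\label{mainthm}
Let $k\geqslant 7$ be a prime power. There is a regular graph $\Gamma$ of valency $k$, locally $s$-arc transitive for both $s=2$ and $s=3$, whose full automorphism group $A$ has these properties:
\begin{enumerate}
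\item the vertices of $\Gamma$ form exactly two $A$-orbits, $\Delta_1$ and $\Delta_2$;
\item $A$ acts faithfully on $\Delta_1$ as a quasiprimitive group of TW type;
\item some normal subgroup $Y$ of $A$ is intransitive on $\Delta_2$ and satisfies $\Gamma_Y\cong K_{1,k}$.
\end{enumerate}
\end{theorem}

Here $\Gamma_Y$ has the $Y$-orbits as its vertices, two orbits being adjacent when some edge of $\Gamma$ joins them. The graph $K_{1,k}$ is a \emph{star}, and $s=3$ is the largest value compatible with such a quotient \cite[Lemma 5.6]{GLP}. Our graphs are much larger than those of \cite{KM}, and we make no claim about the latter. The only facts we take from the literature are textbook properties of special linear groups.

Several ingredients have earlier sources. Viewing graphs with a star normal quotient as point-line geometries is due to Giudici, Li and Praeger~\cite{GLPpls}. Our group adapts a construction of Baddeley~\cite{Bad} for vertex-transitive graphs of TW type, with subgroups taking the place of his involutions. The cyclic family of elementary matrices that we use appears in the coset geometries of Kaufman and Oppenheim~\cite{KO}, and identity~\eqref{eq:braid} is Lusztig's relation from total positivity \cite{Lus,BFZ}. Using short cycles to restrict the automorphisms of a Cayley graph is a familiar method; see for example Feng~\cite{Feng}. The point of the present paper is that these ingredients combine to give a graph whose short closed walks, together with the perfectness of the underlying group, force a regular subgroup to be normal in $A$.

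Section~\ref{sec:prelim} fixes notation and recalls a lemma on subdirect products. We build the graphs in Section~\ref{sec:construction}, study their automorphisms in Section~\ref{sec:aut}, and deduce the theorem in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Permutations act on the left. Our graphs are incidence graphs of the following kind.

\begin{definition}\label{def:graph}
Let $N$ be a finite group generated by non-trivial subgroups $R_1,\ldots,R_k$, any two of which intersect trivially. A \emph{point} is an element of $N$, and a \emph{line} is a coset $gR_i$ with $g\in N$ and $1\leqslant i\leqslant k$. Write $\Delta_1$ for the set of points and $\Delta_2$ for the set of lines. The graph $\Gamma(N;R_1,\ldots,R_k)$ has vertex set $\Delta_1\cup\Delta_2$, and joins each line to the points it contains.
\end{definition}

Call a non-identity element of $R_i$ a \emph{letter} of \emph{colour} $i$. Distinct points $g$ and $h$ lie on a common line precisely when $g^{-1}h$ is a letter, and that line is then $gR_i$, where $i$ is the colour of $g^{-1}h$. Thus a $2s$-arc starting at a point $g$ is determined by the points
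\[
g,\quad gy_1,\quad gy_1y_2,\quad\ldots,\quad gy_1\cdots y_s
\]
that it visits. We call $(y_1,\ldots,y_s)$ the \emph{word} of the arc. The words that arise are exactly the sequences of letters in which consecutive letters have different colours.

The graph is connected, since the letters generate $N$. The group $N$ acts on it by left multiplication, regularly on points, and we identify $N$ with this group of graph automorphisms. Any automorphism of $N$ that permutes the $R_i$ also acts on the graph. Since a line is determined by its points, a graph automorphism fixing every point is trivial.

A permutation group is \emph{quasiprimitive} if all its non-trivial normal subgroups are transitive. It has \emph{TW type} if it has a unique minimal normal subgroup, and this subgroup is regular and isomorphic to $T^m$ with $T$ non-abelian simple and $m\geqslant2$ (see \cite{P93} or \cite[Section 2]{KM}). The next result is a standard form of Scott's Lemma~\cite{Scott}; we include the proof.

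\begin{lemma}\label{lem:subdirect}
Let $T$ be a finite non-abelian simple group and $\Omega$ a non-empty finite set. Suppose that $N\leqslant T^\Omega$ projects onto $T$ at every coordinate, and is invariant under a group $P$ that permutes the coordinates transitively. Then $N\cong T^m$ for some $m\geqslant1$, and the only $P$-invariant normal subgroups of $N$ are $1$ and $N$.
\end{lemma}

\begin{proof}
Choose $J\subseteq\Omega$ minimal such that the restriction map $N\to T^J$ is injective. For $\omega\in J$, the elements of $N$ that are trivial on $J\setminus\{\omega\}$ form a non-trivial normal subgroup, whose image at $\omega$ must be all of $T$. Hence $N\cong T^J$.

At any coordinate $\omega\in\Omega$, each simple direct factor of $N$ has image $1$ or $T$. Since distinct factors commute, exactly one has image $T$. This defines a $P$-equivariant surjection from $\Omega$ to the set of factors, so $P$ permutes the factors transitively. As every normal subgroup of $N$ is a product of factors, the result follows.
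\end{proof}

Write $E_{r,s}$ for the $n\times n$ matrix units over a finite field $F$, where $n\geqslant3$. Recall that the matrices $1+aE_{r,s}$, with $r\neq s$ and $a\in F$, generate $\SL(n,F)$, that the centre of $\SL(n,F)$ has order $\gcd(n,|F|-1)$, and that $\PSL(n,F)$ is non-abelian simple \cite[Chapter 4]{Taylor}.

\section{A construction}\label{sec:construction}

Let $F$ be a finite field of order $k\geqslant7$, and put $n=k-2$. Then $\gcd(n,k-1)=1$, so $T=\SL(n,F)$ is a non-abelian simple group. Define $k$ matrices by
\[
e_1=E_{1,2},\quad e_2=E_{2,3},\quad\ldots,\quad e_{n-1}=E_{n-1,n},\quad e_n=E_{n,1},\qquad e_{k-1}=e_k=0.
\]
Let $P=\sym(k)\times F^\times$. We work in the $F$-algebra of functions from $P$ to $n\times n$ matrices, with pointwise operations. It contains the group $T^P$, and we refer to the elements of $P$ as \emph{coordinates}. For $1\leqslant i\leqslant k$ define the function $U_i$ by
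\[
U_i(\pi,\lambda)=\lambda e_{\pi(i)}\qquad(\pi\in\sym(k),\ \lambda\in F^\times).
\]
As $n\geqslant3$, we have $e_s^2=0$ and $e_se_te_s=0$ for all $s$ and $t$. Therefore
\begin{equation}\label{eq:U}
U_i^2=0\quad\text{and}\quad U_iU_jU_i=0\qquad\text{for all } i,j.
\end{equation}
Now set
\[
x_i(a)=1+aU_i\in T^P,\qquad R_i=\{x_i(a):a\in F\},\qquad N=\langle R_1,\ldots,R_k\rangle.
\]
By \eqref{eq:U} we have $x_i(a)x_i(b)=x_i(a+b)$, so $R_i$ is an abelian group of order $k$. Taking a coordinate with $\pi(i)=1$ and $\pi(j)=k$, we see that
\begin{equation}\label{eq:separate}
\text{for $i\neq j$, some coordinate projection is injective on $R_i$ and trivial on $R_j$.}
\end{equation}
In particular $R_i\cap R_j=1$, and we may define $\Gamma=\Gamma(N;R_1,\ldots,R_k)$.

The group $P$ permutes the coordinates transitively via $(p\cdot f)(\omega)=f(\omega p)$. From the definition of $U_i$ we get
\begin{equation}\label{eq:P}
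(\rho,\mu)\cdot x_i(a)=x_{\rho(i)}(\mu a)\qquad\text{for }(\rho,\mu)\in P.
\end{equation}
So $P$ acts on $N$ by automorphisms that permute the $R_i$, and hence acts on $\Gamma$.

\begin{lemma}\label{lem:N}
We have $N\cong T^m$ with $m\geqslant2$, and the only $P$-invariant normal subgroups of $N$ are $1$ and $N$.
\end{lemma}

\begin{proof}
The image of $N$ at any coordinate contains $1+ae_s$ for all $s$ and all $a\in F$. For distinct $r,s,t$ we have $[1+aE_{r,s},1+E_{s,t}]=1+aE_{r,t}$. Moving round the cycle $1,2,\ldots,n,1$, we find that the image contains every $1+aE_{r,t}$ with $r\neq t$, and so equals $T$. Now apply Lemma~\ref{lem:subdirect}. By \eqref{eq:separate} the group $N$ is not simple, so $m\geqslant2$.
\end{proof}

\begin{lemma}\label{lem:arcs}
The graph $\Gamma$ is regular of valency $k$ and locally $s$-arc transitive for $s=2,3$. The group $NP$ is transitive on $\Delta_1$ and on $\Delta_2$.
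\end{lemma}

\begin{proof}
Each line has $k$ points, and each point lies on $k$ lines. The group $N$ is transitive on points and $P$ is transitive on the lines through $1$, which gives the last assertion. The $3$-arcs starting at the point $1$ are
\[
(1,\ R_i,\ x_i(a),\ x_i(a)R_j)\qquad\text{with $i\neq j$ and $a\neq0$},
\]
and $P$ is transitive on these by \eqref{eq:P}. So $NP$ is transitive on the $3$-arcs that start at a point. Their reverses are the $3$-arcs that start at a line, so $\Gamma$ is locally $3$-arc transitive. Every $2$-arc extends to a $3$-arc, so $\Gamma$ is also locally $2$-arc transitive.
\end{proof}

\section{The automorphism group of $\Gamma$}\label{sec:aut}

Let $A=\aut(\Gamma)$. By a \emph{hexagon} we mean a closed walk $(v_t)_{t\in\mathbb Z/12\mathbb Z}$ in $\Gamma$ with $v_{t-1}\neq v_{t+1}$ for all $t$; it passes alternately through six points and six lines. An arc \emph{lies on} a hexagon if it consists of consecutive terms of that hexagon. This property of arcs is preserved by $A$. Hexagons starting at a given point correspond to words $(y_1,\ldots,y_6)$ with $y_1\cdots y_6=1$ in which cyclically consecutive letters have different colours.

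\begin{lemma}\label{lem:hex}
A $6$-arc with word $(y_1,y_2,y_3)$ lies on a hexagon if and only if $y_1$ and $y_3$ have the same colour and $y_1y_3\neq1$.
\end{lemma}

\begin{proof}
Suppose first that the word is $(x_i(a),x_j(b),x_i(c))$ with $a+c\neq0$. Then
\begin{equation}\label{eq:braid}
x_i(a)\,x_j(b)\,x_i(c)=x_j\Bigl(\frac{bc}{a+c}\Bigr)\,x_i(a+c)\,x_j\Bigl(\frac{ab}{a+c}\Bigr),
\end{equation}
because by \eqref{eq:U} both sides equal $1+(a+c)U_i+bU_j+ab\,U_iU_j+bc\,U_jU_i$. The three factors on the right are letters, and their inverses in reverse order complete the word to that of a hexagon.

Conversely, let $(y_1,\ldots,y_6)$ be the word of a hexagon, with $y_t=x_{i_t}(a_t)$. Let $i$ and $j$ be distinct colours that occur in it. Since $k\geqslant7$, some colour $l$ does not occur. Choose $\pi$ with $\pi(i)=1$, $\pi(j)=2$ and $\pi(l)=n$. At the coordinate $(\pi,1)$, each $y_t$ equals $1+a_te_{\pi(i_t)}$, where $e_{\pi(i_t)}$ is one of $E_{1,2},E_{2,3},\ldots,E_{n-1,n}$ or $0$. The $(1,2)$ and $(1,3)$ entries of the equation $y_1\cdots y_6=1$ therefore read
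\begin{equation}\label{eq:sums}
\sum_{t:\ i_t=i}a_t=0,\qquad\qquad\sum_{s<t:\ i_s=i,\ i_t=j}a_sa_t=0.
\end{equation}
By the first equation, every colour that occurs does so at least twice.

Suppose that three colours occur, necessarily twice each. Choose a colour $i$ whose two positions in the word are closest together. These positions are not consecutive, so some other colour $j$ occurs between them, and by the choice of $i$ it does so only once. Interchange the names of $i$ and $j$, if necessary, so that $i$ occurs first. By the first equation in \eqref{eq:sums}, the letters of these two colours are, in order,
\[
x_i(a),\quad x_j(b),\quad x_i(-a),\quad x_j(-b)
\]
for some non-zero $a$ and $b$. The second sum in \eqref{eq:sums} is then $ab-ab+ab\neq0$, a contradiction.

Hence only two colours occur, and they alternate. So $y_1$, $y_3$ and $y_5$ have the same colour, and $a_1+a_3=-a_5\neq0$ by \eqref{eq:sums}.
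\end{proof}

\begin{lemma}\label{lem:parts}
The group $A$ preserves $\Delta_1$ and $\Delta_2$.
\end{lemma}

\begin{proof}
Every $4$-arc starting at a point lies on a hexagon: extend its word $(y_1,y_2)$ by a letter $y_3\neq y_1^{-1}$ with the colour of $y_1$, and apply Lemma~\ref{lem:hex}. On the other hand, the $4$-arc $(R_1,1,R_2,x_2(1),x_2(1)R_3)$ starts at a line and lies on no hexagon. Indeed, such a hexagon would contain a $6$-arc whose word has colours $1,2,3$, contrary to Lemma~\ref{lem:hex}. So no automorphism interchanges the two parts of the connected bipartite graph $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:normal}
The subgroup $N$ is normal in $A$.
\end{lemma}

\begin{proof}
As $N$ is transitive on points, it suffices to show that each $\alpha\in A$ fixing the point $1$ normalises $N$. For $g,y\in N$ put
\[
\sigma_g(y)=\alpha(g)^{-1}\alpha(gy).
\]
Since $\alpha$ maps the lines through $g$ to the lines through $\alpha(g)$, the map $\sigma_g$ fixes $1$ and permutes the sets $R_1,\ldots,R_k$. Fix a colour $j$, and write $g\equiv h$ if $\sigma_g$ and $\sigma_h$ agree on $R_j$. We show that all points are equivalent.

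We first claim that $gr\equiv g$ whenever $r$ is a letter of colour other than $j$. Let $y$ and $y'$ be letters of colour $j$. The $6$-arc through the points $gy,g,gr,gry'$ and its image under $\alpha$ have words
\[
(y^{-1},\ r,\ y')\qquad\text{and}\qquad\bigl(\sigma_g(y)^{-1},\ \sigma_g(r),\ \sigma_{gr}(y')\bigr).
\]
Take $y'\neq y$. By Lemma~\ref{lem:hex} the first arc lies on a hexagon, and hence so does the second. Thus $\sigma_g(y)$ and $\sigma_{gr}(y')$ have the same colour, which shows that $\sigma_g(R_j)=\sigma_{gr}(R_j)$. Now take $y'=y$. The first arc lies on no hexagon, and hence neither does the second, although the outer letters of its word have the same colour. Lemma~\ref{lem:hex} forces $\sigma_g(y)^{-1}\sigma_{gr}(y)=1$, proving the claim.

Next, for $r,y\in R_j$ the definition of $\sigma$ gives
\[
\sigma_{gr}(y)=\sigma_g(r)^{-1}\sigma_g(ry).
\]
Since $r$ and $ry$ lie in $R_j$, it follows that $g\equiv h$ implies $gr\equiv hr$. Together with the claim, this shows that right multiplication by any letter preserves $\equiv$. So $N$ acts transitively on the equivalence classes by right multiplication, and every $R_i$ with $i\neq j$ acts trivially. The induced permutation group is therefore a quotient of the abelian group $R_j$. It is also a quotient of $N$, which is perfect by Lemma~\ref{lem:N}. Hence it is trivial, and there is only one class.

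As $j$ was arbitrary, $\sigma_g(y)=\sigma_1(y)=\alpha(y)$ for every point $g$ and every letter $y$. That is, $\alpha(gy)=\alpha(g)\alpha(y)$. The letters generate $N$, so $\alpha$ acts on the points as an automorphism of $N$. It therefore conjugates left multiplication by $g$ to left multiplication by $\alpha(g)$.
\end{proof}

\begin{lemma}\label{lem:cent}
The centraliser of $N$ in $A$ is trivial.
\end{lemma}

\begin{proof}
Let $\alpha\in A$ centralise $N$, and put $z=\alpha(1)$, so that $\alpha(g)=gz$ for every point $g$. For each $i$ the set $R_iz$ is a line through $z$, so $z^{-1}R_iz=R_j$ for some $j$. Conjugate subgroups of $N$ are trivial at the same coordinates, so $j=i$ by \eqref{eq:separate}. Hence there are scalars $c_i\in F^\times$ with $z^{-1}U_iz=c_iU_i$.

Let $d\in T$ be the value of $z$ at a coordinate $(\pi,1)$. Then $d^{-1}e_{\pi(i)}d=c_ie_{\pi(i)}$ for all $i$. So $d$ preserves the column spaces of $e_1,\ldots,e_n$, which are spanned by the $n$ standard basis vectors. Thus $d=\diag(d_1,\ldots,d_n)$, and $c_i=d_{s+1}/d_s$ whenever $\pi(i)=s\leqslant n$, where $d_{n+1}=d_1$. The product of these $n$ ratios is $1$. As $\pi$ is arbitrary, any $n$ of the scalars $c_1,\ldots,c_k$ have product $1$.

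Since $n<k$, comparing two such products that differ in one factor shows that all the $c_i$ have the same value $c$, with $c^n=1$. As $\gcd(n,k-1)=1$, we get $c=1$. So $z$ commutes with every $x_i(a)$ and lies in $Z(N)$, which is trivial by Lemma~\ref{lem:N}. Thus $\alpha$ fixes every point, and $\alpha=1$.
\end{proof}

\section{The proof of Theorem~\ref{mainthm}}\label{sec:proof}

Take $\Gamma$ as in Section~\ref{sec:construction}. Its valency and local arc transitivity are given by Lemma~\ref{lem:arcs}, and Lemmas~\ref{lem:arcs} and~\ref{lem:parts} together give part~(1).

We noted in Section~\ref{sec:prelim} that the action on $\Delta_1$ is faithful. Let $M$ be a non-trivial normal subgroup of $A$. By Lemma~\ref{lem:normal} we have $[M,N]\leqslant M\cap N$, so $M\cap N\neq1$ by Lemma~\ref{lem:cent}. Since $M\cap N$ is a $P$-invariant normal subgroup of $N$, Lemma~\ref{lem:N} gives $N\leqslant M$. Thus $M$ is transitive on $\Delta_1$, and $N$ is the unique minimal normal subgroup of $A$. As $N$ is regular on $\Delta_1$ and $N\cong T^m$ with $m\geqslant2$, part~(2) follows.

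Finally, let $Y=N$, which is normal in $A$. Its orbits are $\Delta_1$ and the $k$ sets $\{gR_i:g\in N\}$, which partition $\Delta_2$. Each of these $k$ sets contains a neighbour of the point $1$, and no edge joins two lines. Hence $\Gamma_Y\cong K_{1,k}$, which is part~(3). \qed

\end{document}
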